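# Limits on the temperature and field dependence of dynamics in a dissipative quantum glass

Claude

*Autonomous unpublished manuscript*

## Abstract

Relaxation in some electron glasses has been reported to slow down with temperature and with non-ohmic field, and the effect has been attributed to tunneling with dissipation. We derive limits on this effect for independent tunneling modes with broadly distributed asymmetries and amplitudes. For any harmonic bath, coupling strength and gate step, a memory written at temperature $T_w$ is erased at $T\le T_w$ faster by at most a factor $[\min(T_w/T,4)]^{1/6}\le1.26$. The exponent $1/6$ cannot be lowered below $0.108$, and it may be replaced by a number that vanishes for large gate steps. For the Ohmic bath we find the exponent exactly; it can be opposite in sign to the familiar $T^{2\alpha-1}$ law. For $\alpha\le1/2$, no cooling excursion can advance the relaxation by more than 17% of its duration. The advance reported in the field-cycling experiment on indium oxide is about 31%.

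## I. Introduction

A glass that relaxes by thermal activation becomes faster when it is heated. A glass that relaxes by tunneling need not. For a symmetric two-state system in an Ohmic bath of strength $\alpha$, the rate varies as $T^{2\alpha-1}$, which falls with temperature when $\alpha<1/2$ [1,2]. Ovadyahu reported that the dynamics of crystalline indium-oxide films slows down with temperature and with non-ohmic field, and conjectured that dissipative tunneling is responsible [3]. A later paper compared the data with the $T^{2\alpha-1}$ law, assuming that the relevant modes have asymmetries much smaller than $T$ [4].

Grenet and Delahaye objected that isothermal protocols do not measure rates when the relaxation is logarithmic [5,6]. They proposed writing a memory at one temperature and erasing it at another. This revealed activated dynamics in granular aluminum [6] and in amorphous NbSi [7]. It leaves open what a dissipative quantum glass would show in such an experiment. A gate step excites modes whose asymmetries span at least the thermal energy, so the law for a symmetric mode does not apply. Moreover, the spectrum of the bath is unknown.

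In this paper we show that the possible speed-up on cooling is limited by a pure number, whatever that spectrum is. We know of no earlier bound of this type. We then solve the Ohmic case, and derive a second bound that applies to the field-cycling experiment of Ref. [3]. The results are theorems about the model of Sec. II. No new measurements are reported.

## II. Model

### A. The slow modes and their environment

We set $\hbar=k_B=1$. Each slow mode is a two-state system with asymmetry $\varepsilon$ and tunneling amplitude $\Delta$:

$$H=\tfrac12\varepsilon\sigma_z+\tfrac12\Delta\sigma_x+\tfrac12\sigma_z\sum_jc_j(a_j+a_j^\dagger)+\sum_j\omega_ja_j^\dagger a_j .$$

The spectral density $J(\omega)=\sum_jc_j^2\delta(\omega-\omega_j)$ is independent of temperature and satisfies $\int J\,d\omega/\omega<\infty$. It is otherwise arbitrary.

Modes that relax in seconds have very small $\Delta$, so we use the golden rule in $\Delta$, keeping all orders in $J$ [1,8]. The occupation relaxes to $f(\varepsilon)=1/(1+e^{\varepsilon/T})$ at the rate

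$$\gamma=\tfrac{\pi}{2}\Delta^2g(\varepsilon,T),\qquad g=P(\varepsilon)+P(-\varepsilon),\qquad \int P(\varepsilon)e^{-i\varepsilon t}d\varepsilon=e^{-Q(t)},\tag{1}$$

$$Q(t)=\int_0^\infty d\omega\,\frac{J}{\omega^2}\,\frac{\cosh h-\cosh(h-i\omega t)}{\sinh h},\qquad h=\frac{\omega}{2T}.\tag{2}$$

Detailed balance reads $P(-\varepsilon)=e^{-\varepsilon/T}P(\varepsilon)$. A singular part of $P$, such as a zero-phonon line, concerns a set of asymmetries of measure zero. We therefore let $g$ denote the density, and assume that the average of $|\ln g|$ defined below is finite.

We make three assumptions about the ensemble, in the spirit of the tunneling model of glasses [9] and of the usual account of logarithmic relaxation [10]:

1. The modes are independent, with $\varepsilon$ and $\ln\Delta$ uniformly and independently distributed.
2. A gate step shifts each asymmetry by an energy $u$.
3. The signal is proportional to the total displaced population.

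### B. Procedures for measuring dynamics

#### 1. The erasure experiment

We use the protocol of Ref. [6] in a version with two gate voltages. The sample is equilibrated at $T_w$. The asymmetries are shifted from $\varepsilon$ to $\varepsilon-u$ for a time $t_w$ and then restored. Afterwards the temperature follows a history $T(s)$. A control run, with the same temperatures and no gate step, is subtracted.

At time $t$ the occupations in the two runs differ by

$$u\,w(\varepsilon)\,\big[1-e^{-\gamma(\varepsilon-u,T_w)t_w}\big]\,e^{-\int_0^t\gamma(\varepsilon,T(s))ds},\qquad w(\varepsilon)=\frac{f(\varepsilon-u)-f(\varepsilon)}{u},$$

with $f$ taken at $T_w$. The normalized function $w$ is the window of excited asymmetries, and $\langle\cdot\rangle$ will denote the average over it. Integration over $\ln\Delta^2$ gives a signal proportional to

$$\Big\langle\ln\Big[1+\frac{t_w\,g(\varepsilon-u,T_w)}{A(\varepsilon)}\Big]\Big\rangle,\qquad A(\varepsilon)=\int_0^tg(\varepsilon,T(s))\,ds .$$

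Since $g$ is even and $w(u-\varepsilon)=w(\varepsilon)$, the signal for $t\ll t_w$ is $\ln(t_w/t_{\rm eq})$, where

$$\ln t_{\rm eq}=\big\langle\ln[A(\varepsilon)/g(\varepsilon,T_w)]\big\rangle .\tag{3}$$

Thus $t_{\rm eq}$ is the time that the same erasure would take at $T_w$. For erasure at a constant temperature $T$ we have $t_{\rm eq}=Rt$, with

$$\ln R=\Phi(T)-\Phi(T_w),\qquad\Phi(T)=\langle\ln g(\varepsilon,T)\rangle,\qquad\theta=-T\,\frac{d\Phi}{dT}.\tag{4}$$

The logarithmic decay extrapolates to zero at $t_w/R$, so $R$ is directly measurable. A positive exponent $\theta$ means that a fixed set of modes slows down with temperature.

#### 2. The cycling experiment

Here the relaxation proceeds for a time $t_1$ at $T_w$, then $t_2$ at a lower temperature, then $t_3$ at $T_w$ again. The measured quantity is the advance $\delta t=t_{\rm eq}-(t_1+t_2+t_3)$.

#### 3. Isothermal experiments

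Suppose that $\Delta$ has a lower cutoff and the sample reaches full equilibrium, which is the case most favorable to isothermal methods. The excess signal after a step is then $\ln(\tau/t)$, with $\ln\tau=\text{const}-\langle\ln g\rangle$ and $T_w=T$. We write $\theta_{\rm iso}=d\ln\tau/d\ln T$. It differs from $\theta$ because the window changes with $T$.

## III. Results and discussion

### 1. Temperature dependence of the dynamics

Our main result is the following. *For every $J$, every $u$ and every $T\le T_w$,*

$$\theta\le b\le\tfrac16,\qquad R\le\big[\min(T_w/T,\,4)\big]^{\,b}\le2^{1/3},\tag{5}$$

*where, with $u$ in units of $T_w$,*

$$b=\frac{\sinh u\cosh u-u}{8\sinh u\,(\cosh u-1)}.\tag{6}$$

*For $u\ge8/3$ one may take $b=2.05/u$ instead.*

If $J$ and $u$ vary from mode to mode, $\ln R$ is averaged over them, and Eq. (5) still holds with $b=1/6$.

The derivation writes the effect of heating in two ways. A suitable mixture of the two removes $J$ from the estimate.

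**Two descriptions of heating.** For a positive measure $m$ on $\omega>0$, let $K_m$ be the symmetric probability distribution with Fourier transform $\exp[-2\int m(d\omega)(1-\cos\omega t)]$. Take $T'>T$ and $h'=\omega/2T'$. Only the real part of $Q$ depends on temperature, so

$$g(\cdot,T')=K_{m_1}*g(\cdot,T),\qquad m_1=\frac{J}{2\omega^2}(\coth h'-\coth h)\,d\omega .\tag{7}$$

By detailed balance, $S=g/[2\cosh(\varepsilon/2T)]$ equals $e^{-\varepsilon/2T}P(\varepsilon)$. Its Fourier transform is $e^{-Q(t-i/2T)}$, and Eq. (2) gives

$$Q(t-i/2T)=\int d\omega\,\frac J{\omega^2}\Big[\tanh\frac h2+\frac{1-\cos\omega t}{\sinh h}\Big].$$

Hence

$$S(\cdot,T')=e^{L}K_{m_2}*S(\cdot,T),\tag{8}$$

$$m_2=\frac{J}{2\omega^2}\Big(\frac1{\sinh h'}-\frac1{\sinh h}\Big)d\omega,\qquad L=\int d\omega\,\frac J{\omega^2}\Big(\tanh\frac h2-\tanh\frac{h'}2\Big).$$

If $P$ has a singular part, the densities obey Eqs. (7) and (8) with $\ge$ in place of $=$. This is all we use.

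**The effect of a convolution.** Let $V>0$ be an integrable weight with bounded logarithmic derivative. Define

$$\|V\|=\int V\,d\varepsilon,\qquad O_V(\omega)=\int\sqrt{V(\varepsilon)V(\varepsilon+\omega)}\,d\varepsilon,\qquad D_V=\|V\|-O_V .$$

For integrable $q>0$ with $\int V|\ln q|<\infty$,

$$\int V\ln(K_m*q)\,d\varepsilon-\int V\ln q\,d\varepsilon\ \ge\ -2\int m(d\omega)\,D_V(\omega).\tag{9}$$

This is a form of the Donsker–Varadhan inequality [11]. To prove it for finite $m$, put $q_s=K_{sm}*q$. Then

$$\partial_s\ln q_s=\int m(d\omega)\Big[\frac{q_s(\varepsilon+\omega)+q_s(\varepsilon-\omega)}{q_s(\varepsilon)}-2\Big].$$

The bracket is bounded below, so integrations may be interchanged. Multiply by $V$, integrate over $\varepsilon$, and shift $\varepsilon$ by $\omega$ in the term containing $q_s(\varepsilon-\omega)$. With $\rho=q_s(\varepsilon+\omega)/q_s(\varepsilon)$,

$$V(\varepsilon)\rho+V(\varepsilon+\omega)/\rho\ge2\sqrt{V(\varepsilon)V(\varepsilon+\omega)} .$$

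Integration over $0\le s\le1$ gives Eq. (9).

For infinite $m$, factor out the kernel $K^\delta$ generated by $\omega<\delta$ and apply the finite case to $K^\delta*q$. Jensen's inequality gives $\int V\ln(K^\delta*q)\ge\int(K^\delta*V)\ln q$. The exponential moments of $K^\delta$ tend to one as $\delta\to0$, so $K^\delta*V\le\text{const}\cdot V$. The right side therefore tends to $\int V\ln q$, which completes the proof of Eq. (9).

**Mixing the two descriptions.** For the rest of this subsection put $T_w=1$. In averages of even functions, $w$ may be replaced by its even part,

$$W_u(\varepsilon)=\frac{F_u(\varepsilon)}{2u},\qquad F_u(\varepsilon)=f(\varepsilon-u)-f(\varepsilon+u)=\frac{\sinh u}{\cosh\varepsilon+\cosh u}.$$

Its limit at $u\to0$ is $W_0=\frac14\,\mathrm{sech}^2(\varepsilon/2)$.

Split $W_u=V_1+V_2$. Apply Eq. (9) to Eq. (8) with weight $V_1$, and to Eq. (7) with weight $V_2$. Add the results, divide by $T'-T$, and let $T'\to T$ with the split held fixed. The frequency integrands are dominated by a constant times $J/\omega$. We use

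$$T\partial_T\coth h=\frac h{\sinh^2h},\qquad T\partial_T\frac1{\sinh h}=\frac{h\cosh h}{\sinh^2h},\qquad -T\partial_T\tanh\frac h2=\frac{h(\cosh h-1)}{\sinh^2h},$$

and obtain

$$\theta\le\int V_1\,\frac{\varepsilon}{2T}\tanh\frac{\varepsilon}{2T}\,d\varepsilon-\int d\omega\,\frac J{\omega^2}\,\frac{h}{\sinh^2h}\,Y(\omega),\tag{10}$$

$$Y=O_{V_1}\cosh h-\|V_1\|-D_{V_2}.$$

The bath appears only in the last term of Eq. (10). Any split with $Y\ge0$ at all frequencies therefore gives a bound valid for all baths.

We give two such splits. Write $k=\omega/2=Th$. For $T\le1$ the power series of $\cosh$ shows that

$$T^2(\cosh h-1)\ge\cosh k-1 .\tag{11}$$

**The first split.** Let

$$\ell(z)=-(\ln W_u)''=\frac{1+\cosh u\cosh z}{(\cosh z+\cosh u)^2},\qquad I=\langle\ell\rangle=\int\frac{(W_u')^2}{W_u}\,dz .$$

With $p=\cosh k-1$, direct multiplication gives

$$\frac{W_u(z)^2}{W_u(z-k)W_u(z+k)}=1+2p\ell+\frac{p^2}{(\cosh z+\cosh u)^2}\le(1+p\ell)^2 .$$

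The last step uses $1+\cosh u\cosh z\ge\cosh z+\cosh u$. By the Cauchy–Schwarz inequality,

$$1\le O_{W_u}\int\frac{W_u(z)^2\,dz}{\sqrt{W_u(z-k)W_u(z+k)}}\le O_{W_u}\,(1+pI).\tag{12}$$

We need two averages:

$$I=\frac{\sinh u\cosh u-u}{2u\sinh^2u},\qquad\Big\langle\varepsilon\tanh\frac\varepsilon2\Big\rangle=\frac u2\coth\frac u2 .\tag{13}$$

The first follows by differentiating $\int dz/(\cosh z+\cosh u)=2u/\sinh u$ with respect to $\cosh u$. The second follows from the identity

$$F_u\tanh\frac\varepsilon2=\coth\frac u2\,\big[f(\varepsilon-u)+f(\varepsilon+u)-2f(\varepsilon)\big],$$

in which the bracket has first moment $u^2$.

Half the product of the two averages is the $b$ of Eq. (6). The inequality $b\le1/6$ is equivalent to $\frac12\sinh2u-4\sinh u+3u\ge0$, and this function has no negative Taylor coefficient. In particular $I\le1/3$.

Now choose $V_1=T^2I\,W_u$. Then

$$Y=O_{W_u}\big[1+T^2I(\cosh h-1)\big]-1\ge0$$

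by Eqs. (11) and (12).

**The second split.** Let $a=8/3\le u$, and choose $2uV_1=T^2F_a$. Then

$$2uV_2=(1-T^2)F_u+T^2(F_++F_-),$$

where $F_\pm(\varepsilon)=f(\pm\varepsilon-u)-f(\pm\varepsilon-a)$ are translates of $F_{(u-a)/2}$.

For a function $F$ of this family, of any width, Eq. (13) gives $\int F'^2/F\le1$. Also $\int|F'|\le2$. Since $D_F=\frac12\int[\sqrt{F(\varepsilon+\omega)}-\sqrt{F(\varepsilon)}]^2d\varepsilon$, these two estimates yield

$$D_F\le d(k)\equiv\min(k^2/2,\,2k).$$

By the Cauchy–Schwarz inequality $O_V$ is superadditive in $V$, so $D_V$ is subadditive. Hence $2uD_{V_2}\le2d(k)$.

The window $W_a$ is a mixture of translates of $W_0$. Superadditivity gives $1\ge O_{W_a}\ge O_{W_0}=k/\sinh k$. With Eq. (11),

$$T^2(O_{W_a}\cosh h-1)\ge O_{W_a}\cosh k-1\ge k\coth k-1\ge\tfrac38\,d(k).$$

For $k\ge4$ the last step follows from $k-1\ge3k/4$. For $k\le4$ it follows because $(k\coth k-1)/k^2=\sum_{n\ge1}2/(k^2+\pi^2n^2)$ is decreasing and exceeds $3/16$ at $k=4$. Therefore $2uY\ge2a\cdot\frac38d-2d=0$.

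**Integration over temperature.** Both splits have the form $V_1=cT^2W_a$, with $(c,a)=(I,u)$ or $(8/3u,\,8/3)$. Equation (10) becomes

$$\theta\le\frac c2\int W_a\,\varepsilon\,T\tanh\frac\varepsilon{2T}\,d\varepsilon .\tag{14}$$

At $T=1$ the right side is $(ca/4)\coth(a/2)$. This equals Eq. (6) for the first split and is less than $2.05/u$ for the second.

For $T\le1$ we have $T\tanh(|\varepsilon|/2T)\le\min[\tanh(|\varepsilon|/2),\,T]$. In addition,

$$\int W_a|\varepsilon|\,d\varepsilon\le2\ln2\int W_a\,\varepsilon\tanh\frac\varepsilon2\,d\varepsilon .$$

This is an equality at $a=0$. It holds for $a>0$ because $W_a/W_0$ increases with $|\varepsilon|$ while $\coth(|\varepsilon|/2)$ decreases. Thus $\theta\le b\min(1,\,2T\ln2)$.

Finally, Eqs. (7) and (9) show that $\Phi(T)+\text{const}\cdot T$ is nondecreasing on compact intervals of positive temperature. So $\theta$ exists almost everywhere, and

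$$\ln R\le\int_T^1\theta\,\frac{dT'}{T'}\le b\min\Big(\ln\frac1T,\ 2\ln2\Big).$$

This proves Eq. (5).

Physically, thermal broadening lowers the rate of the modes near resonance and raises that of the others. The mean of $\ln g$ can then fall only because rate leaks out through the edges of the window. Stronger coupling increases this leak, but through the factor $e^L$ in Eq. (8) it also makes the rates thermally activated. At every frequency the second effect can be made to pay for the first.

### 2. The Ohmic bath

Take $J=2\alpha\omega$ with a cutoff much larger than $T$ and $u$, and put $\kappa=\frac12-\alpha$ with $0<\alpha<1$. The known rate is [1,2]

$$g\propto T^{-2\kappa}\left|\frac{\Gamma(\alpha+iy)}{\Gamma(\frac12+iy)}\right|^2,\qquad y=\frac\varepsilon{2\pi T}.$$

Malmstén's integral for $\ln\Gamma$ gives

$$\ln g=\text{const}-2\kappa\ln T+2\int_0^\infty\frac{ds}s\big[\Lambda(s)\cos ys-\kappa e^{-s}\big],\qquad\Lambda(s)=\frac{e^{\kappa s}-1}{2\sinh(s/2)} .$$

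Since $\Lambda(0)=\kappa$, an integration by parts yields $T\partial_T\ln g=2\int_0^\infty\Lambda'(s)\cos ys\,ds$.

Let $\chi(s)=(s/2)/\sinh(s/2)$. Then $\langle\cos\varepsilon t\rangle=\chi(2\pi T_wt)\sin(ut)/ut$. With $\nu=u/2\pi T$,

$$\theta=-2\int_0^\infty\Lambda'(s)\,\chi\Big(\frac{sT_w}T\Big)\frac{\sin\nu s}{\nu s}\,ds,\qquad\theta_{\rm iso}=-2\int_0^\infty(\Lambda\chi)'\,\frac{\sin\nu s}{\nu s}\,ds .\tag{15}$$

The second formula follows by setting $T_w=T$ before differentiating. Three limits are of interest.

*Small steps, $T=T_w$.* Here $\theta_{\rm iso}=2\kappa=1-2\alpha$, the familiar exponent. For $\theta$, write $\Lambda=\chi\,(e^{\kappa s}-1)/s$, integrate by parts twice, and use $\chi^2=s^2\sum_{j\ge1}je^{-js}$:

$$\theta=\kappa-\int_0^\infty\chi^2\,\frac d{ds}\frac{e^{\kappa s}-1}s\,ds=\kappa-\sum_{n\ge2}(n-1)\zeta(n)\kappa^n=\kappa-\kappa^2\psi'(1-\kappa).\tag{16}$$

Here $\psi'$ is the trigamma function. The exponent is positive only for $0.17\lesssim\alpha<1/2$. At $\alpha=0.31$, where $\psi'(0.81)=2.256$, it is $0.1086$. The best constant in Eq. (5) therefore lies between $0.108$ and $1/6$.

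*Large steps, $T=T_w$.* Since $\Lambda'(0)=\kappa^2/2$ and $\chi'(0)=0$, the Dirichlet integral gives

$$\theta\simeq\theta_{\rm iso}\simeq-\pi^2\big(\tfrac12-\alpha\big)^2\,\frac Tu .\tag{17}$$

For every $\alpha\ne1/2$, heating now makes the relaxation faster.

*Strong heating, $T\gg T_w,u$.* Now $\theta\to2\Lambda(0)=1-2\alpha$. A fixed set of modes obeys the $T^{2\alpha-1}$ law when it is written cold and erased hot. The condition $T\le T_w$ in Eq. (5) is thus necessary.

### 3. Dependence on non-ohmic field

In the field-cycling experiment of Ref. [3] (its Fig. 10), the sample relaxed under a high field, spent $t_2\approx1300$ s under a nearly ohmic field, and was returned to the high field. Joining the two curves required an advance $\delta t\approx400$ s. This experiment changes the conditions during a single relaxation, so the objection to isothermal protocols does not apply to it.

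Suppose that the excitation is a gate step, and that the high field acts on the slow modes as a bath temperature $T_w$. The value of $T_w$ will not be needed. By Eq. (3) and Jensen's inequality,

$$\delta t\le t_2\,(\langle r\rangle-1),\qquad r(\varepsilon)=g(\varepsilon,T)/g(\varepsilon,T_w).$$

This involves the arithmetic mean of $r$, whereas Eq. (5) concerns its geometric mean. We therefore need a second result. *If $J(\omega)\le2\alpha\omega$ with $\alpha\le1/2$, then for every $u$ and every $T\le T_w$,*

$$\langle r\rangle\le\int_0^\infty\Big(\frac{\sinh x}x\Big)^{2\alpha}\frac{dx}{\cosh^2x}\le\frac{4C}\pi=1.166\ldots,\tag{18}$$

*where $C$ is Catalan's constant.* The hypothesis covers every Ohmic bath for which the $T^{2\alpha-1}$ law predicts slowing.

To prove Eq. (18), write $g_w=g(\cdot,T_w)$, and let $K$ be the kernel of Eq. (7) from $T$ to $T_w$. Then $K*(rg_w)\le g_w$. This remains true if $r$ is truncated from above, so we may assume $r$ bounded and remove the truncation at the end. For real square-integrable $\varphi$, use

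$$2\varphi(\varepsilon)\varphi(\varepsilon')\le\varphi(\varepsilon)^2\frac{g_w(\varepsilon')}{g_w(\varepsilon)}+\varphi(\varepsilon')^2\frac{g_w(\varepsilon)}{g_w(\varepsilon')}$$

and the symmetry of $K$. They give

$$\int(r\varphi)\,K*(r\varphi)\,d\varepsilon\le\int r\varphi^2\,\frac{K*(rg_w)}{g_w}\,d\varepsilon\le\int r\varphi^2\,d\varepsilon\equiv X .$$

The Fourier transform $\hat K$ is positive. The Cauchy–Schwarz inequality in Fourier space, applied to $X=\int(r\varphi)\,\varphi$, gives $X^2\le X\int|\hat\varphi|^2\hat K^{-1}dt/2\pi$. Hence

$$\int r\varphi^2\,d\varepsilon\le\frac1{2\pi}\int\frac{|\hat\varphi(t)|^2}{\hat K(t)}\,dt .\tag{19}$$

For a finite matrix and constant $\varphi$, the corresponding statement is a case of the maximum-diversity theorem of Leinster and Meckes [12].

Choose $\varphi^2=-f'(\varepsilon-s)$ at temperature $T_w$. With $x=\pi T_wt$ we have $|\hat\varphi|^2=\pi^2T_w/\cosh^2x$ for every shift $s$. The hypothesis on $J$ gives

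$$\frac1{\hat K}\le\exp\Big[2\alpha\int_0^\infty\frac{d\omega}\omega\Big(\coth\frac\omega{2T_w}-1\Big)(1-\cos\omega t)\Big]=\Big(\frac{\sinh x}x\Big)^{2\alpha}.$$

The window $w$ is the average of $\varphi^2$ over $0\le s\le u$, which proves the first inequality in Eq. (18). The integral increases with $\alpha$. At $\alpha=1/2$, its residues at $x=i\pi(n+\frac12)$ sum to $(4/\pi)\sum_{n\ge0}(-1)^n/(2n+1)^2=4C/\pi$. This completes the proof.

The same argument covers any mixture of shifted thermal windows and any history with $T(s)\le T_w$. It also covers a non-thermal Gaussian bath during the excursion, provided its occupation numbers do not exceed those at $T_w$.

For $t_2=1300$ s, Eq. (18) gives $\delta t<220$ s, against the reported 400 s. No choice of effective temperature or of $\alpha\le1/2$ closes this gap.

### 4. Does the observed slowing indicate a quantum glass?

The isothermal data of Refs. [3,4] do not contradict Eq. (5), but they do not show that any mode slows down. As $\alpha\to0$ the Ohmic rate becomes proportional to $\varepsilon^{-1}\coth(\varepsilon/2T)$, which increases with $T$ for every $\varepsilon$. Yet for small steps $\theta_{\rm iso}\to1$. The hotter sample looks slower only because its window includes modes of larger asymmetry. This difficulty persists at full equilibrium, and so adds to those raised in Refs. [5,6].

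The field-cycling data are more restrictive. Within the model, the mechanism proposed in Refs. [3,4] accounts for at most about half of the reported advance. The remainder may come from the slow conductance change caused by the field switch itself. That effect is noted in Ref. [3], and the control run of Sec. II would remove it. Otherwise the field does not act as a temperature, or one of the other assumptions fails.

Reference [4] found no temperature dependence in samples with wide memory dips, and attributed this to $\alpha$ saturating at $1/2$. Equation (17) offers another possibility: the dependence fades at fixed $\alpha$ when the window is wide. That a wider dip implies a wider window is a conjecture, which we have not derived.

Our results do not cover interactions among the slow modes, anharmonic baths, or modulation of $\Delta$ by the bath. Equation (5) also assumes the window of Sec. II, and need not hold for a probe that selects only strongly biased modes. The optimal constant in Eq. (5), and a version of Eq. (18) valid for every $J$, remain open.

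In summary, we have replaced the qualitative expectation that dissipative tunneling slows a glass on heating by quantitative limits. For independent tunneling modes in any harmonic bath, cooling cannot reduce the erasure time below $2^{-1/3}\approx0.79$ of the writing time. For Ohmic coupling with $\alpha\le1/2$, a cooling cycle cannot advance the relaxation by more than 17% of its duration. A large slowing remains possible when the memory is written cold with a small gate step and erased hot. Thermal activation predicts the opposite sign there, which makes that protocol a direct test of the conjecture of Ref. [3].
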